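\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\mix{\mathbin{\diamondsuit}}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}{Lemma}[section]
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\hG}{\widehat G}

\begin{document}

\title{Constructions of Chiral Polytopes\\ with Alternating Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A chiral polytope has every combinatorial rotation but no reflection. We prove that each finite chiral or directly regular polytope $\cQ$ of rank at least $4$ has a chiral cover with group $A_m\times\Gamma^+(\cQ)$, for all large $m$, and we determine which finite polytopes are facets of chiral polytopes with arbitrarily large alternating groups. For infinitely many $m$ the cover can be given the Schl\"afli type of $\cQ$, if all entries are at least $5$, or if $\cQ$ has rank $4$ and any hyperbolic type. The main tool is a theorem on alternating quotients of virtually special hyperbolic groups.
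\end{abstract}

\section{Introduction}

Regular and chiral polytopes are both described by groups with distinguished generators (see McMullen \& Schulte~\cite{arp} and Schulte \& Weiss~\cite{SW1}). Finite chiral polytopes are the harder to construct, since their groups must satisfy an intersection property while failing to admit a certain automorphism. Rank $3$ is by now well understood. Chiral maps exist for every hyperbolic type (Conder, Huc\'ikov\'a, Nedela \& \v{S}ir\'a\v{n}~\cite{chns}), and can be chosen to cover a given finite orientably regular map (Jones~\cite{jon}) or to have an alternating group (Reade~\cite{rea}).

In higher ranks, Breda D'Azevedo, Jones \& Schulte~\cite{bjs} obtained chiral polytopes with groups $\Gamma(\cP)\times\Gamma^+(\cQ)$ by mixing a chiral polytope $\cP$ with a directly regular polytope $\cQ$. Their theorem for general rank \cite[Thm.~9.1]{bjs} needs a totally chiral $\cP$ as input, requires the two Schl\"afli symbols to be coprime, and multiplies them. In rank $4$ they preserve the symbol for ten types, with $\Gamma(\cP)=L_2(p)$. Cunningham~\cite{cun} refined the method, and Conder \& Zhang~\cite{cz} constructed abelian covers of known chiral polytopes.

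Pellicer~\cite{pel} proved that chiral polytopes exist in every rank, and the question of their possible facets is discussed in his survey~\cite{pel2}. Every finite chiral polytope with regular facets occurs (Cunningham \& Pellicer~\cite{cp}), in some cases with an arbitrarily large last entry in the symbol (Montero~\cite{mon}). Regular facets have been realized for particular families, such as cubic toroids~\cite{mt}. Closest to our work is the theorem of Conder, Hubard \& O'Reilly-Regueiro~\cite{cho}, following \cite{chop} in rank $4$, that all large alternating groups belong to chiral polytopes whose facets are simplices of a given rank. There the last entry is not preassigned.

Here we show that no chiral input and no coprimality are needed: \emph{every} finite chiral or directly regular polytope $\cQ$ of rank $n\geq4$ has a chiral cover with group $A_m\times\Gamma^+(\cQ)$, for all large $m$ (Theorem~\ref{main}). The simplices of \cite{cho} are replaced by all facets for which the statement is true, and for many facets the last entry can be any $q\geq 7$ (Theorem~\ref{facets}). The symbol of $\cQ$ can be preserved for a wide class of types in every rank (Theorem~\ref{types}) and for every hyperbolic type in rank $4$ (Theorem~\ref{four}). The underlying result on groups, Theorem~\ref{alt}, also answers a question of Caprace \cite[Problem~5.19(i)]{cap}.

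Section~\ref{pg} recalls the required facts on polytopes and mixing. Sections~\ref{closing} and \ref{splicing} construct the alternating quotients, and Section~\ref{ext} supplies the groups to which the construction is applied. The last three sections treat facets, covers, and rank $4$.

\section{Polytopes and groups}
\label{pg}

Our terminology follows \cite{bjs,arp}. We call an $n$-polytope $\cP$ {\em rotary\/} if it is chiral or directly regular. Its rotation group $\Gamma^+(\cP)=\langle\sigma_1,\ldots,\sigma_{n-1}\rangle$ satisfies
\begin{equation}\label{rel}
(\sigma_i\sigma_{i+1}\cdots\sigma_j)^2=1\qquad(i<j),
\end{equation}
and the orders $p_i$ of the $\sigma_i$ form its type $\{p_1,\ldots,p_{n-1}\}$. In the regular case $\sigma_i=\rho_{i-1}\rho_i$.

Conversely, a group with non-trivial generators satisfying (\ref{rel}) and the intersection property is the rotation group of a rotary polytope. This polytope is regular if and only if the group has a {\em mirror automorphism\/}, which sends $\sigma_1,\sigma_2$ to $\sigma_1^{-1},\sigma_1^2\sigma_2$ and fixes the other generators~\cite{SW1}. For $n\geq4$, the intersection property holds provided that it holds in the {\em facet subgroup\/} $\langle\sigma_1,\ldots,\sigma_{n-2}\rangle$ and
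\begin{equation}\label{int}
\langle\sigma_1,\ldots,\sigma_{n-2}\rangle\cap\langle\sigma_j,\ldots,\sigma_{n-1}\rangle=\langle\sigma_j,\ldots,\sigma_{n-2}\rangle\qquad(2\leq j\leq n-1)
\end{equation}
(see \cite[Lemma~3.1]{bjs}).

One group, or rotary polytope, {\em covers\/} another if there is an epimorphism matching the distinguished generators. By the {\em quotient criterion\/} \cite[Lemma~3.2]{bjs}, a group satisfying (\ref{rel}) has the intersection property if it covers a group with that property by a map which is one-to-one on the facet subgroup. We use mixing in the following form, adapted from \cite[Sect.~5]{bjs}.

\begin{LEM}\label{mixing}
Let $\cQ$ be a finite rotary $n$-polytope, and let $m\geq5$ and $|A_m|>|\Gamma^+(\cQ)|$. Let $A_m=\langle\lambda_1,\ldots,\lambda_{n-1}\rangle$ satisfy (\ref{rel}) and have no mirror automorphism. Suppose that either

{\rm(a)} $A_m$ has the intersection property and its facet subgroup covers that of $\cQ$, or

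{\rm(b)} the facet subgroup of $\cQ$ covers that of $A_m$.

\noindent Then $A_m\times\Gamma^+(\cQ)$, with generators $(\lambda_i,\sigma_i)$, is the group of a chiral polytope covering $\cQ$. In case {\rm(b)} its facets are those of $\cQ$.
\end{LEM}

\pf The two factors have no non-trivial common quotient, so the mix $A_m\mix\Gamma^+(\cQ)$ generated by the $(\lambda_i,\sigma_i)$ is the whole product. One of the projections is one-to-one on the facet subgroup, and the quotient criterion applies. The factor $\Gamma^+(\cQ)$ is characteristic, since any automorphic image of it projects to a proper normal subgroup of $A_m$. A mirror automorphism of the product would therefore induce one of $A_m$. \epf

Let $\cK$ be a rotary polytope with base facet $\cF$. Its {\em facet graph\/} has the facets as nodes and the ridges (facets of facets) as edges. We say that $\cK$ is
\begin{itemize}
\item {\em flat\/} if every vertex lies in every facet;
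\item {\em neat\/} if, for each ridge, every face common to its two facets lies in the ridge;
\item {\em faithful\/} if no non-trivial normal subgroup of $\Gamma(\cK)$ fixes $\cF$ and is also normal in $\Gamma(\cF)$.
\end{itemize}
For regular $\cK$ the last condition says that only the identity fixes all facets. Regular convex polytopes of rank at least $3$ are neat, faithful and not flat.

\section{Closing paths}
\label{closing}

In this section and the next, $\hG$ is a non-elementary hyperbolic group with no non-trivial finite normal subgroup, and $G$ is a subgroup of index at most $2$. If $G\neq\hG$ we fix $\rho\in\hG\setminus G$ and write $\alpha(g)=\rho g\rho^{-1}$.

We assume that $G$ is {\em virtually special\/}, by which we mean virtually compact special. By Agol's theorem~\cite{agol}, this holds if a subgroup of finite index acts properly and cocompactly on a CAT(0) cube complex. Every quasiconvex subgroup of $G$ is then {\em separable\/}, that is, an intersection of subgroups of finite index~\cite{hw}.

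We need three standard facts about the action on $\overline G=G\cup\partial G$ (see \cite{bh,ks} for background).
\begin{enumerate}
\item[(H1)] A quasiconvex subgroup of infinite index has a nowhere dense limit set, and acts properly discontinuously on the complement of this set in $\overline G$.
\item[(H2)] Each non-trivial element of $\hG$ has a nowhere dense fixed set in $\partial G$.
\item[(H3)] If $N$ is an infinite normal subgroup of $G$, the pairs $(u^+,u^-)$ of attracting and repelling points of elements $u\in N$ of infinite order are dense in $\partial G\times\partial G$.
\end{enumerate}
(For (H2), suppose that $g$ fixes a neighbourhood of some $u^-$ pointwise. The fixed sets of the conjugates $u^jgu^{-j}$ exhaust $\partial G\setminus\{u^+\}$. As stabilizers of triples are finite, some conjugate fixes all of $\partial G$. The kernel of the action is finite, so $g=1$.)

Fix a finite presentation of $G$ with generating set $\Sigma$. We view a right $G$-set as a labelled graph with edges $x\to xs$ for $s\in\Sigma$. It is {\em tame\/} if it has finitely many orbits and all stabilizers $G_x$ are quasiconvex of infinite index. The following ping-pong lemma is in the spirit of the construction of highly transitive actions by Hull \& Osin~\cite{ho}.

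\begin{LEM}\label{close}
Let $\Omega$ be tame, let $B\subset\Omega$ be finite, and let $N$ be an infinite normal subgroup of $G$. Let $(x_1,\ldots,x_r)$ and $(y_1,\ldots,y_r)$ each consist of distinct points of $\Omega$. Then there exist $t\in N$ and a $G$-map $\pi$ of $\Omega$ onto a tame $G$-set, one-to-one on $B$, with $\pi(x_i)t=\pi(y_i)$ for all $i$. We may also arrange the following.

{\rm(a)} If $G\neq\hG$, then $\alpha(t)$ fixes no point of $\pi(B)$.

{\rm(b)} We have $t=u^{2k}$, where $u^\pm$ lie in preassigned non-empty open sets $O_\pm\subseteq\partial G$ and $k$ is as large as we please. If $B$ contains all $x_i,y_i$ and meets every orbit, then no point outside $B$ on the paths $u^k$ from $x_i$ and $u^{-k}$ from $y_i$ is mapped into $\pi(B)$.
\end{LEM}

\pf We may assume that $B$ is as in (b). The symmetric set $D=\{d\in G\mid Bd\cap B\neq\emptyset\}$ is a finite union of cosets $G_bg$ with $b\in B$. By (H1), (H2) and Baire's theorem, a residual set of points of $\partial G$ have trivial stabilizer in $\hG$ and have a $\hG$-orbit missing the limit sets of the $G_b$. Choose such points $\xi_+\in O_+$, $\xi_-\in O_-$ and $\xi_0$ in distinct $G$-orbits, with $\xi_0=\rho\xi_+$ if $G\neq\hG$.

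Let $V$ be the union of small disjoint open neighbourhoods $V_+,V_-,V_0$ of these points in $\overline G$. By proper discontinuity, $dV$ meets $V$ for only finitely many $d\in D$. After shrinking we therefore have
\begin{equation}\label{funnel}
V\cap D=\emptyset,\qquad dV\cap V=\emptyset\quad(1\neq d\in D).
\end{equation}
Thus the points $bg$, with $b\in B$ and $g\in V\cap G$, are all distinct and lie outside $B$. For $U\subseteq\overline G$ we abbreviate $B(U\cap G)$ to $BU$.

Choose $u\in N$ with $u^\pm\in V_\pm\cap O_\pm$, and with $\rho u^+\in V_0$ if $G\neq\hG$. Fix a word for $u$, and put $t=u^{2k}$. For large $k$ the compact sets
\[ W_+=t(\overline G\setminus V_-),\qquad W_-=t^{-1}(\overline G\setminus V_+) \]
lie in $V_+$ and $V_-$, and they shrink to $u^\pm$ as $k\to\infty$. Let $\pi$ be the quotient map for the equivalence relation generated by $x_itg\sim y_ig$ $(g\in G)$.

If $\pi(b'g')=\pi(bg)$ with $b,b'\in B$, a shortest chain of such identifications gives
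\begin{equation}\label{chain}
g'=d_0t^{e_1}d_1\cdots t^{e_l}d_l\,g\qquad(d_j\in D,\ e_j=\pm1).
\end{equation}
Here each $d_j$ leads from one point of $B$ to another, and each $t^{\pm1}$ passes between some $x_i$ and $y_i$. Minimality gives $d_j\neq1$ whenever $e_{j+1}=-e_j$. If $d_lg\notin V_+\cup V_-$, then (\ref{funnel}) and downward induction on $j$ yield
\begin{equation}\label{pp}
t^{e_j}d_j\cdots t^{e_l}d_l\,g\in W_{e_j}\qquad(1\leq j\leq l).
\end{equation}
Consequently,
\begin{itemize}
\item[$(*)$] a point outside $B(V_+\cup V_-)$ is identified only with itself and with points of $B(W_+\cup W_-)$.
\end{itemize}
So $\pi$ is one-to-one on $B\cup BV_0$, and all orbits remain infinite. This also proves (a), since $\alpha(t)\in V_0$ for large $k$.

For quasiconvexity, let $g'$ fix $\pi(b)$, and write it as in (\ref{chain}) with $g=1$. Put $a_j=d_0t^{e_1}\cdots d_{j-1}$. Then $a_j^{-1}g'\in W_{e_j}$ by (\ref{pp}), while (\ref{pp}) for the inverse word, together with (\ref{funnel}), gives $a_j^{-1}\notin V_{e_j}$. Geodesics between the disjoint compact sets $W_\pm$ and $\overline G\setminus V_\pm$ pass uniformly close to $1$. Hence every $a_j$ is uniformly close to a geodesic $[1,g']$. By hyperbolicity, $[1,g']$ is then uniformly close to the broken geodesic through $1,a_1,\ldots,a_l,g'$. Read from $\pi(b)$, the latter stays within a bounded distance of $\pi(B)$, because $t$ is fixed and the stabilizers of the points of $B$ are quasiconvex. Thus the stabilizer of $\pi(b)$ is quasiconvex.

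For (b), by $(*)$ it suffices to show that the paths miss $B(W_+\cup W_-)$. Let $g$ be a prefix of $u^k$. For large $k$ we have $t^{-1}g\in V_-$, so $g\notin W_+$. This settles the point $x_ig$ when $g\in V_+$. The other prefixes form a finite set independent of $k$, and the corresponding points are missed once $W_\pm$ are small enough. The paths $u^{-k}$ are treated in the same way. \epf

\begin{LEM}\label{prim}
If $\Omega$ is tame and $B\subset\Omega$ is finite, there is a $G$-map from $\Omega$ to a finite primitive $G$-set which is one-to-one on $B$.
\end{LEM}

\pf Adjoin a regular orbit containing a point $z$. Enlarge $B$ so that it meets every orbit and contains $z$ and all $zs$ with $s\in\Sigma$. After repeated use of Lemma~\ref{close} with $r=2$, all ordered pairs of distinct points of $B$ lie in one orbit. In particular, the $G$-set is now transitive. Separability gives a finite quotient in which $B$ embeds, and we pass on to a quotient by maximal proper blocks. If this identified two points of $B$, it would identify them all. The image of $z$ would then be fixed by $G$, which is impossible. \epf

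\section{Splicing}
\label{splicing}

We now join finite $G$-sets together. The model is Higman's composition of coset diagrams along handles, used for Fuchsian groups by Conder~\cite{con} and Everitt~\cite{eve}.

By Sageev~\cite{sag}, a suitable half-space stabilizer in the cube complex is a quasiconvex subgroup $S$ for which the graph $S\backslash G$ has at least two ends. Remove a finite connected set so as to leave at least two infinite components. Let $\Omega^+$ be one of them, and let $\Omega^-$ be its complement in $S\backslash G$. Both sides are infinite and connected, and the set of edges between them, the {\em cut\/}, is finite. Let $\lambda$ bound the lengths of the defining relators. Choose a finite set $C$ containing all points within distance $\lambda$ of the cut, such that both sets $C^\pm=C\cap\Omega^\pm$ are connected.

A {\em handle\/} in a $G$-set is a one-to-one map $h$ of $C$ into it which preserves labelled edges. Let $w(z,g)$ be the number of times that a path from $z$ spelling $g$ crosses the image of the cut, counted positively from $h(C^-)$ to $h(C^+)$ and negatively in the other direction. This is well defined, since a relator path which uses a cut edge is the image of a closed path in $C$.

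A {\em piece\/} is a finite $G$-set with a handle which stays connected when the cut is deleted. In a transitive $G$-set, deletion of the cut leaves at most two components, and it leaves only one if some closed path has $w\neq0$.

Given disjoint handles $h_1,\ldots,h_l$ in a $G$-set, we {\em splice\/} them as follows. For each cut edge between $c\in C^-$ and $c'\in C^+$, we join $h_i(c)$ to $h_{i+1}(c')$ instead of $h_i(c')$, with subscripts modulo $l$, keeping labels and directions. The result is a $G$-set, since each $h_i(C^-)\cup h_{i+1}(C^+)$ is again a copy of $C$, so that relator paths still close. If the set is finite, the sign of $s\in\Sigma$ is multiplied by $\eta(s)^{l-1}$, where $\eta(s)$ is $1$ or $-1$ according as the number of cut edges labelled $s$ is even or odd.

\begin{LEM}\label{loop}
There is a transitive tame $G$-set $\Omega'$ with a handle, a point $x$ and an element $t$, such that $xt=x$ and $w(x,t)=1$.
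\end{LEM}

\pf Take $x\in C$. The elements $g$ with $xg\in C$ accumulate only at the limit set of $G_x$. Near any other point of $\partial G$, the side containing $xg$ is therefore constant. Both sides occur in this way. Indeed, shortest words leading from $x$ to ever more distant points of $\Omega^\pm$ subconverge to a geodesic ray whose distance from $G_x$ tends to infinity, and by quasiconvexity its endpoint is not a limit point of $G_x$.

This gives open sets $O_\pm$ such that $xu^{\pm k}\in\Omega^\pm$ when $u^\pm\in O_\pm$ and $k$ is large. Apply Lemma~\ref{close}(b) with $B=C$, $r=1$ and $x_1=y_1=x$. The two halves of the loop $t=u^{2k}$ acquire no new crossings, so $w(x,t)=1$. \epf

For a piece $Z$, let $G$ act on $\widetilde Z=Z\times\mathbb Z$ by $(z,i)g=(zg,i+w(z,g))$.

\begin{LEM}\label{period}
There is a piece $Z$, with a point $x$, having the following properties.

{\rm(a)} For each $z\in Z$, some $\tau_z\in G$ maps $(z,0)$ to $(z,1)$.

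{\rm(b)} For $z\neq z'$, some $\gamma_{z,z'}\in G$ fixes $(z,0)$ and maps $(z',0)$ to $(z',d)$ with $d\neq0$.

{\rm(c)} If $G\neq\hG$, then $\alpha(G_{(x,0)})\neq G_{(z,0)}$ for all $z\in Z$.
\end{LEM}

\pf Start with $\Omega',x,t$ from Lemma~\ref{loop}. Let $B$ be a finite set containing the handle and the loop $t$ at $x$. If $G\neq\hG$, let $B$ also contain all points within distance $|\alpha(t)|$ of the handle, and use Lemma~\ref{close}(a) to obtain $t'$ such that $xt'=x$ and $\alpha(t')$ moves every point of $B$; then add $B\alpha(t')$ to $B$. Next adjoin the orbit $\langle t\rangle\backslash G$, and add to $B$ the loop $t$ at its base point $x'$. Lemma~\ref{prim} gives a primitive piece $Z$ in which $t$ fixes $x$ and $x'$, with $w(x,t)=1$ and $w(x',t)=0$. Conjugates of $t$ give (a).

Let $N_0$ be the kernel of the action on $Z$. The maps $w(z,\cdot):N_0\to\mathbb Z$ are homomorphisms, non-zero by (a). Equality of their kernels is an invariant equivalence relation on $Z$. A power of $t$ distinguishes $x$ from $x'$, so by primitivity all these kernels are distinct. As the images are infinite cyclic, no kernel contains another. This proves (b).

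The stabilizers $G_{(z,0)}$ are conjugate but not all equal, so the normalizer of $G_{(z,0)}$ is the maximal subgroup $G_z$. If $\alpha(G_{(x,0)})=G_{(z,0)}$, it follows that $\alpha(G_x)=G_z$. Then $\alpha(t)$ fixes $z$ but not $(z,0)$, so $z$ lies within distance $|\alpha(t)|$ of the handle. But $\alpha(t')$ also fixes $z$, a contradiction. \epf

\begin{THM}\label{alt}
Let $\hG$ be a non-elementary virtually special hyperbolic group with no non-trivial finite normal subgroup, and let $G$ have index at most $2$ in $\hG$. Let $H_1,\ldots,H_r$ be quasiconvex subgroups of infinite index in $G$, and let $\Phi\subset G$ be finite. Then for all $m$ in an infinite arithmetic progression there is an epimorphism $\varphi:G\to A_m$ such that

{\rm(a)} $\varphi(g)\notin\varphi(H_j)$ whenever $g\in\Phi\setminus H_j$;

{\rm(b)} if $G\neq\hG$, then $\ker\varphi$ is not normal in $\hG$.

\noindent If $G=\Delta*_{\Theta^+}\Theta$ is an amalgam of finite groups with $|\Theta:\Theta^+|=2$, this holds for all sufficiently large $m$.
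\end{THM}

\pf Take $Z$ from Lemma~\ref{period}. The kernel $N$ of the action on $\widetilde Z$ contains $[N_0,N_0]$, so it is infinite. Applying Lemma~\ref{close} repeatedly to a regular orbit, we find a tame $G$-set with a point $y$ and elements $\nu_s\in N$ such that
\begin{equation}\label{nu}
y\nu_s=ys\qquad(s\in\Sigma).
\end{equation}
Adjoin the orbits $H_j\backslash G$ and three copies of $\Omega'$. Mark the following finitely many points:
\begin{itemize}
\item the paths $s$ and $\nu_s$ from $y$;
\item the paths from each base point $H_j$ which spell the elements of $\Phi$ and a finite set of generators of $H_j$;
\item in each copy of $\Omega'$, the handle and a path between its two sides which avoids the cut.
\end{itemize}
By Lemma~\ref{prim} the marked set embeds in a finite transitive $G$-set $Y$. This stays connected when all three cuts are deleted. Let $Y^\circ$ be obtained by splicing the second and third handles. Then $Y$ and $Y^\circ$ are pieces with respect to the first handle, and their sign characters differ by $\eta$.

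For even $k$, let $X_k$ be obtained by splicing $Y$, $Y^\circ$ and $k$ copies of $Z$, in this order. It is transitive of degree $m=2|Y|+k|Z|$, and its sign character is $\eta\cdot\eta^{k+1}=1$. So the action is a homomorphism $\varphi:G\to A_m$. The marked paths from $y$ and from the points $H_j$ in $Y$ are undisturbed, so (\ref{nu}) and (a) hold.

Write $(z,i)$ for the point $z$ in the $i$th copy of $Z$, and call it {\em $R$-deep\/} if $R\leq i\leq k-R$. Words of length less than $R$ act on such a point as they do in $\widetilde Z$. Hence at most $c$ points are moved by some $\nu_s$, where $c$ is independent of $k$. Let $R$ exceed the lengths of all $\nu_s$ and $\tau_z$. Choose words $g_z$, independent of $k$, with $(z,R)g_z=y$. Finally, let
\[ R'>R+\max|g_z|+c\max|\gamma_{z,z'}|. \]

We claim that $X_k$ is primitive for large $k$. Let $\sim$ be an invariant equivalence relation with more than one block. If $y\sim p$ for a point $p$ fixed by every $\nu_s$, then (\ref{nu}) gives $ys\sim y$ for all $s$, which is impossible. Thus the block of $y$ contains no $R$-deep point, and all blocks have size at most $c$. The number of points which are not $R'$-deep is bounded, so for large $k$ some block $\beta$ consists of $R'$-deep points. Suppose that it contains distinct points $(z,i)$ and $(z',i')$.

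If $z\neq z'$, then $\gamma_{z,z'}$ preserves $\beta$. So $\beta$ contains the $c+1$ distinct points $(z',i')\gamma_{z,z'}^{\,j}$ with $0\leq j\leq c$, a contradiction.

If $z=z'$, put $d=|i'-i|$, so that $0<d\leq k-2R'$. Applying powers of $\tau_z$ gives $(z,j)\sim(z,j+d)$ for $R\leq j\leq k-R-d$. Since the block of $(z,R)$ has at most $c$ points, we have $cd>k-2R$. For large $k$ the point $(z,R+d)$ is therefore $R'$-deep. Its image under $g_z$ is $R$-deep and equivalent to $y$, again a contradiction. This proves the claim.

By a theorem of Jordan \cite[Thm.~3.3D]{dm}, a primitive group with a non-trivial element moving at most $c$ points contains the alternating group, once its degree is large in terms of $c$. Some $\nu_s$ moves $y$, so $\varphi$ is onto for large $k$.

If (b) fails, then $\alpha$ induces an automorphism of $A_m$. As $m>6$, there is a permutation $\theta$ of $X_k$ with $\theta(pg)=\theta(p)\alpha(g)$ for all $p$ and $g$. For each $z\in Z$, Lemma~\ref{period}(c) provides an element lying in exactly one of $G_{(x,0)}$ and $\alpha^{-1}(G_{(z,0)})$. Let $R''$ exceed the lengths of these elements and of their images under $\alpha$. For large $k$ there is an $i$ such that $(x,i)$ and $\theta(x,i)=(z,j)$ are both $R''$-deep. The element chosen for $z$ then contradicts the property of $\theta$.

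Finally, let $G=\Delta*_{\Theta^+}\Theta$ and $\Sigma=(\Delta\cup\Theta)\setminus\{1\}$. In constructing $Y$, also adjoin three copies of $\Theta\backslash G$ and mark their base points $a_1,a_2,a_3$. Form $Y'$ from $Y$ by adding a point $a_0$ fixed by $\Delta$, and letting $\Theta\setminus\Theta^+$ act on these four points as $(a_0\,a_1)(a_2\,a_3)$. This is a piece with the sign character of $Y$ and one more point. For $0\leq j<2|Z|$, insert $j$ copies of $Y'$ and $2|Z|-j$ further copies of $Y$ after $Y^\circ$. The argument above is unchanged, and the degrees
\[ (2|Z|+2)|Y|+j+k|Z|\qquad(k\mbox{ even and large}) \]
include all large integers. \epf

With $G=\hG$ and $H_1=1$, the theorem says that $\hG$ is fully residually alternating, as asked in \cite[Problem~5.19(i)]{cap}. Separation in alternating quotients was proved earlier for free groups by Wilton~\cite{wil}, and for a class of right-angled Coxeter groups by Buran~\cite{bur}.

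\section{Extension groups}
\label{ext}

Let $n\geq4$, and let $\cK$ be a finite rotary $(n-1)$-polytope with regular facets $\cF$. Put $\Delta=\Gamma^+(\cK)=\langle\sigma_1,\ldots,\sigma_{n-2}\rangle$ and $\Theta^+=\Gamma^+(\cF)$. For $q\leq\infty$ define
\[ G=G_q(\cK)=\langle\,\Delta,\sigma_{n-1}\mid \sigma_{n-1}^q=(\sigma_i\cdots\sigma_{n-1})^2=1\ \ (i\leq n-2)\,\rangle, \]
omitting the first relation if $q=\infty$. The other relations say that $\sigma_{n-2}\sigma_{n-1}$ is an involution acting on $\Theta^+$ as $\rho_{n-3}$ does. Hence $G_\infty(\cK)=\Delta*_{\Theta^+}\Theta$ with $\Theta\cong\Gamma(\cF)$; this is the amalgam of Schulte \& Weiss~\cite{SW3}.

If $\cK$ is chiral, put $\hG=G$. Otherwise put $\hG=G\rtimes\langle\rho_0\rangle=\langle\Gamma(\cK),\rho_{n-1}\rangle$, where $\rho_0$ induces the mirror automorphism. Write $H_j=\langle\sigma_j,\ldots,\sigma_{n-1}\rangle$, and let $g$ be the girth of the facet graph of $\cK$. We call a pair of integers $(a,b)$ {\em good\/} if
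\[ b\geq4\quad\mbox{and}\quad \frac1a+\frac1b<\frac12 . \]

\begin{LEM}\label{complex}
Let $\cK$ be faithful and not flat. Suppose that $q=\infty$, or that $\cK$ is neat and $(g,q)$ is good. Then $\hG$, $G$ and $H_2,\ldots,H_{n-1}$ satisfy the hypotheses of Theorem~\ref{alt}. Moreover, $\Delta$ embeds in $G$, the element $\sigma_{n-1}$ has order $q$, and (\ref{int}) holds in $G$.
\end{LEM}

\pf We construct a CAT(0) complex $X=X(\cK)$ on which $\hG$ acts properly and cocompactly. For $q=\infty$, let $X$ be the tree with vertex set $G/\Delta$ and edge set $G/\Theta$.

For finite $q$, let $\mathcal E$ be the base ridge of $\cK$, and let $E$ be the even subgroup of $\Gamma(\mathcal E)\times D_q$, where $D_q$ is dihedral of order $2q$. Then $G$ is the colimit of a triangle of finite groups. Its vertex groups are $\Delta,\Theta,E$, its face group is $T=\langle\sigma_1,\ldots,\sigma_{n-4}\rangle$, and its edge groups are
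\[ \Theta^+,\qquad\langle T,\sigma_{n-3}\sigma_{n-2}\rangle,\qquad\langle T,\sigma_{n-3}\sigma_{n-2}\sigma_{n-1}\rangle . \]
The links at $\Delta,\Theta,E$ are the subdivided facet graph, a complete bipartite graph, and a $2q$-cycle. The angles are thus $\pi/g,\pi/2,\pi/q$, with sum less than $\pi$. By the theorem of Gersten and Stallings (see \cite[Ch.~II.12]{bh}), the vertex groups embed in $G$ and the development $X$ is simply connected. The mirror automorphism, if present, preserves all seven groups, so $\hG$ also acts.

Merge the $2q$ triangles around each vertex of type $E$ into a regular euclidean $q$-gon. Now $X$ again has vertex set $G/\Delta$ and edge set $G/\Theta$, and each vertex link is the facet graph. As $g(q-2)\pi/q>2\pi$, the complex is CAT(0). With hyperbolic $q$-gons of angle $2\pi/g$ it would be CAT($-1$), so $G$ is hyperbolic. If $g\geq4$, cutting each polygon into $q$ squares gives a CAT(0) square complex. If $g=3$, then $q\geq7$ and two polygons share at most one edge. So $X$ is a $C'(1/6)$ complex, and Wise's construction~\cite{wise1} gives a proper cocompact action on a CAT(0) cube complex. In all cases $G$ is virtually special.

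Every node of the facet graph has valency at least $2$, so geodesics in $X$ extend to lines. A bounded convex function on a line is constant. Therefore
\begin{itemize}
\item[$(**)$] a closed convex set lying within a bounded distance of all points of $X$ equals $X$.
\end{itemize}
Applied to its fixed set, this shows that a finite normal subgroup of $\hG$ acts trivially on $X$. It thus lies in the stabilizer of $\cF$ in $\Gamma(\cK)$ and is normal in both $\Gamma(\cK)$ and $\Gamma(\cF)$. Since $\cK$ is faithful, it is trivial.

For $2\leq j\leq n-2$, let $\cK_j$ be the co-face of $\cK$ at its base $(j-2)$-face $f$. Its facet graph is the subgraph formed by the facets and ridges containing $f$, so $X(\cK_j)$ is defined as above. (When $\cK_j$ is a $p$-gon, $G_q(\cK_j)$ is a triangle group and $X(\cK_j)$ is the tessellation $\{q,p\}$, or a $p$-valent tree.) The epimorphism $G_q(\cK_j)\to H_j$ induces an equivariant map $X(\cK_j)\to X$, given on vertex links by inclusion.

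This map is a local isometry. For trees that is clear. For finite $q$, neatness says that the subgraph is induced, so a path which leaves it and returns has length at least $2(q-2)\pi/q\geq\pi$. Hence the map embeds $X(\cK_j)$ as a convex subcomplex $X_j$ \cite[II.4.14]{bh}. As $H_j$ acts cocompactly on $X_j$, it is quasiconvex. An element of $G_q(\cK_j)$ whose image fixes the base vertex $v$ of $X$ must fix the base vertex of $X(\cK_j)$, and this is (\ref{int}).

The element $\sigma_{n-1}$ moves $v$ one step around a $q$-gon $X_{n-1}$, or along a line if $q=\infty$. This gives its order and the case $j=n-1$. Since $\cK$ is not flat, $X_2\neq X$. By $(**)$, the group $H_2$, and so each $H_j$, has infinite index.

It remains to see that $G$ is non-elementary. For finite $q$ it contains the hyperbolic triangle group $H_{n-2}$. For $q=\infty$ the tree has valency at least $3$, since a polytope with two facets is flat. \epf

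\section{Chiral polytopes with preassigned facets}

We can now decide which facets are compatible with large alternating groups.

\begin{THM}\label{facets}
Let $\cK$ be a finite rotary $(n-1)$-polytope, $n\geq4$. The following are equivalent.

{\rm(a)} $\cK$ has regular facets, is faithful, and is not flat.

{\rm(b)} For all large $m$, there is a chiral $n$-polytope with facets $\cK$ and group $A_m$.

{\rm(c)} There is such a polytope for infinitely many $m$.

\noindent If in addition $\cK$ is neat, its facet graph has girth $g$, and $(g,q)$ is good, then for infinitely many $m$ the polytope can be chosen with $p_{n-1}=q$. In particular, any $q\geq7$ is then allowed.
\end{THM}

\pf Assume (a). By Lemma~\ref{complex} we may apply Theorem~\ref{alt} to $G_q(\cK)$ with the subgroups $1,H_2,\ldots,H_{n-1}$. Let $\Phi$ contain $\Delta$ and $\sigma_{n-1}$, and all powers of $\sigma_{n-1}$ if $q$ is finite. Then $\varphi$ is one-to-one on $\Delta$, preserves (\ref{int}), and preserves the order of $\sigma_{n-1}$ if $q$ is finite. So $A_m$ is the rotation group of a rotary polytope with facets $\cK$. It is chiral, either because $\cK$ is chiral or by Theorem~\ref{alt}(b). Taking $q=\infty$ gives (b), and finite $q$ gives the last assertion; note that $g\geq3$ when $\cK$ is neat.

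Clearly (b) implies (c). Assume (c), and let $\cP$ be such a polytope with $m$ large. The $(n-2)$-faces of a chiral polytope are regular~\cite{SW1}. If $\cK$ were flat, adjacent facets of $\cP$, and hence all facets, would have the same vertices. Then $A_m$ would act transitively on a set of bounded size greater than $1$, which is impossible.

Suppose that a subgroup $R\neq1$ violates faithfulness. Then $R\cap\Delta$ is normal in $G=G_\infty(\cK)$, and embeds as a proper normal subgroup of $A_m$, so it is trivial. Hence $\cK$ is regular and $R$ has order $2$. Now $R$ is centralized by $\Gamma(\cK)$ and by $\rho_{n-1}$, so $\hG=G\times R$. Every normal subgroup of $G$ is then normal in $\hG$, and $\cP$ is regular, a contradiction. \epf

For instance, every regular convex polytope of rank at least $3$ satisfies (b). Simplices give chiral polytopes of type $\{3,\ldots,3,q\}$ with alternating groups for each $q\geq7$, and the $600$-cell gives type $\{3,3,5,q\}$ for each $q\geq4$. For another obstruction to chirality caused by flat facets, see Cunningham~\cite{cun2}.

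For direct products, a weaker condition is necessary and sufficient.

\begin{THM}\label{samefacets}
Let $\cQ$ be a finite directly regular $n$-polytope with facets $\cK$, where $n\geq4$, and let $m$ be sufficiently large. Then $\cQ$ has a chiral cover with facets $\cK$ and group $A_m\times\Gamma^+(\cQ)$ if and only if every automorphism of $\cK$ which fixes all facets of $\cK$ lies in $\Gamma^+(\cK)$.
\end{THM}

\pf Let $G=G_\infty(\cK)$, and let $R$ be the group of automorphisms in question. It is the kernel of the action of $\hG$ on the tree $X$.

Suppose that $R\leq G$. Then $\cK$ has at least three facets, since otherwise $\rho_0\in R$. So $\hG/R$ is non-elementary, and by $(**)$ it has no non-trivial finite normal subgroup. Apply the last part of Theorem~\ref{alt} to $G/R=(\Delta/R)*_{\Theta^+/R}(\Theta/R)$, and then Lemma~\ref{mixing}(b).

Conversely, suppose that the cover exists. The kernel of its covering map is the factor $A_m$. So its group is $G/(M\cap M')$, where $M$ defines $\cQ$ and $G/M'\cong A_m$. Here $M$ is normal in $\hG$, and $R\cap G\leq M'$ since $m$ is large. An element $\rho\in R\setminus G$ would satisfy $[G,\rho]\leq R\cap G$, and so would normalize $M'$. The cover would then be regular. \epf

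\section{Chiral covers}

To remove all conditions on the facets of $\cQ$, we first replace them by better ones. Call a symbol $\{p_1,\ldots,p_{n-1}\}$ {\em good\/} if $p_1,p_2\geq3$ and the pair $(p_{i-1},p_i)$ is good for each $i\geq3$. Every symbol whose entries are all at least $5$ is good.

\begin{LEM}\label{regcov}
Let $n\geq3$, let $\{p_1,\ldots,p_{n-1}\}$ be good, and let $\Lambda$ be a finite quotient of $[p_1,\ldots,p_{n-1}]^+$. Then $\Lambda$ is covered by the rotation group of a finite directly regular polytope of this type which is neat, faithful and not flat, and whose facet graph has girth $p_{n-1}$.
\end{LEM}

\pf For $n=3$, take the Platonic solid $\{p_1,p_2\}$ if there is one. Otherwise use residual finiteness to factor the plane tessellation by a normal subgroup of finite index in $[p_1,p_2]$, contained in the kernel of $[p_1,p_2]^+\to\Lambda$, whose non-trivial elements move all points a large distance.

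Let $n\geq4$. By induction, choose such a polytope $\cK$ for the facet subgroup of $\Lambda$, and put $q=p_{n-1}$. Then $G=G_q(\cK)$ covers $\Lambda$. We use the complex $X$ of Lemma~\ref{complex}. Its edge graph has girth $q$, since a cycle of length $l$ has angles at least $(q-2)\pi/q$ and, in a CAT(0) space, angle sum at most $(l-2)\pi$.

Let $\Phi$ be the finite set of elements of $G$ which map $v$ to itself or to a neighbour. By separability, the kernel of $G\to\Lambda$ contains a normal subgroup $M$ of finite index in $\hG$ such that
\begin{equation}\label{sep}
\Phi\cap MH_j=\Phi\cap H_j\qquad(2\leq j\leq n-1),
\end{equation}
and such that non-trivial elements of $M$ move every vertex more than $q$ steps. Then (\ref{int}) holds in $G/M$. This is therefore the rotation group of a directly regular polytope $\cP$ of the required type, with facets $\cK$. Its facet graph is the quotient by $M$ of the edge graph of $X$, and has girth $q$.

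Let $f$ be the base $i$-face of $\cP$, where $0\leq i\leq n-3$. The facets containing $f$ are the images of the vertices of $X_{i+2}$. Suppose that a neighbour of $v$ represents such a facet. By (\ref{sep}) it lies in $X_{i+2}$, and by convexity so does the edge joining it to $v$. The corresponding ridge thus contains $f$. Since the facet graph has no multiple edges, $\cP$ is neat.

Some neighbour of $v$ lies outside $X_2$, so the same argument shows that $\cP$ is not flat. Finally, an automorphism fixing all facets of $\cP$ fixes all ridges in the base facet, and is trivial because $\cK$ is faithful. \epf

\begin{THM}\label{main}
Let $\cQ$ be any finite chiral or directly regular polytope of rank $n\geq4$. Then, for all sufficiently large $m$, there is a chiral $n$-polytope which covers $\cQ$ and has automorphism group $A_m\times\Gamma^+(\cQ)$.
\end{THM}

\pf Multiplying the entries of the type of the facets of $\cQ$ by $3$ gives a good symbol. By Lemma~\ref{regcov}, these facets are covered by a directly regular polytope $\cK$ which is faithful and not flat. Now apply Theorem~\ref{facets}(b) and Lemma~\ref{mixing}(a). \epf

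\begin{THM}\label{types}
Let $n\geq4$, and let $\{p_1,\ldots,p_{n-1}\}$ be good.

{\rm(a)} For infinitely many $m$ there is a chiral polytope of this type with group $A_m$.

{\rm(b)} Every finite rotary polytope $\cQ$ of this type has, for infinitely many $m$, a chiral cover of the same type with group $A_m\times\Gamma^+(\cQ)$.
\end{THM}

\pf Take $\cK$ of type $\{p_1,\ldots,p_{n-2}\}$ from Lemma~\ref{regcov}, with $\Lambda$ trivial in (a) and equal to the facet subgroup of $\cQ$ in (b). Apply the last part of Theorem~\ref{facets} with $(g,q)=(p_{n-2},p_{n-1})$. For (b), use Lemma~\ref{mixing}(a); both components of the $i$th generator have order $p_i$. \epf

\section{Chiral polytopes of rank $4$}

In rank $4$ no restriction to good symbols is needed. We call $\{p,q,r\}$ {\em hyperbolic\/} if $p,q,r\geq3$ and it is neither $\{4,3,4\}$ nor the symbol of one of the six regular convex $4$-polytopes.

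We use three results on Dehn filling. Let $W$ be a finitely generated group, hyperbolic relative to $P_1,\ldots,P_l$. A {\em filling\/} is the quotient of $W$ by the normal closure of subgroups $N_i\lhd P_i$. A statement holds for {\em long\/} fillings if it holds whenever the $N_i$ avoid a certain finite set of non-trivial elements.
\begin{enumerate}
\item[(F1)] In a long filling the groups $P_i/N_i$ embed, and the filling is hyperbolic relative to them \cite[Thm.~1.1]{osin}.
\item[(F2)] A given element outside $P_i$ stays outside the image of $P_i$ in long fillings (\cite[Prop.~4.5]{agm}; see \cite[App.~B]{mmp} for groups with torsion).
\item[(F3)] If $W$ is virtually special, there are subgroups $\dot P_i$ of finite index in $P_i$ such that every filling with $N_i\leq\dot P_i$ and all $P_i/N_i$ finite is hyperbolic and virtually special \cite[Thm.~2]{ein}.
\end{enumerate}

\begin{THM}\label{four}
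Both conclusions of Theorem~\ref{types} hold for every hyperbolic symbol $\{p,q,r\}$. In particular, a finite chiral $4$-polytope of type $\{p,q,r\}$ exists if and only if this symbol is hyperbolic.
\end{THM}

\pf By Theorem~\ref{types} and duality, we may assume that neither $(q,r)$ nor $(q,p)$ is good. This leaves $q=3$ with $p,r\leq6$; $q=4$ with $p,r\leq4$; and $q\geq5$ with $p=r=3$. The hyperbolic symbols among these are those of the fifteen regular honeycombs of $\mathbb H^3$ with fundamental simplex of finite volume, and $\{3,q,3\}$ with $q\geq7$.

Let $W=[p,q,r]$, $W_3=\langle\rho_0,\rho_1,\rho_2\rangle$ and $W_0=\langle\rho_1,\rho_2,\rho_3\rangle$. Then $W$ is hyperbolic relative to $W_3$ and $W_0$, either of which may be finite~\cite{cap2}. Moreover, $W$ is virtually special. This follows from \cite{wise2} when $W$ is a non-uniform lattice, and from \cite{nr,agol} in the other cases, where $W$ is a hyperbolic group.

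As an infinite irreducible Coxeter group, $W$ has no non-trivial finite normal subgroup. We may therefore add an infinite cyclic group $\langle u\rangle$ to the peripheral subgroups \cite[Prop.~5.14, Cor.~3.12]{ams}; this device is taken from \cite[proof of Thm.~2.6]{cios}. We leave $\langle u\rangle$ unfilled.

We choose $N_3\lhd W_3$ and $N_0\lhd W_0$ of finite index, contained in $W^+$ and in the subgroups given by (F3) for $W_3,W_0$. If $\cQ$ is given, they are also to lie in the kernel of $W^+\to\Gamma^+(\cQ)$. By residual finiteness they can avoid any finite set of non-trivial elements. In particular, we can ensure that $W_3/N_3$ and $W_0/N_0$ are the groups of directly regular polyhedra of types $\{p,q\}$ and $\{q,r\}$.

First perform a long filling with $N_3$ alone. Then $W_0$ embeds and $W_3$ has finite image, so only finitely many elements of $W_0\setminus W_3$ are mapped into the image of $W_3$. By (F2), after decreasing $N_3$ there are none. In the resulting group $W'$, the images of $W_3$ and $W_0$ meet in $\langle\rho_1,\rho_2\rangle$.

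Next perform a long filling of $W'$ with $N_0$. By (F2), applied to the finite image of $W_3$, this intersection is preserved. The quotient $\hG$ is hyperbolic and virtually special by (F3). By (F1), the group $\langle u\rangle$ embeds as a proper peripheral subgroup, and so is almost malnormal. Hence $\hG$ is not virtually cyclic. A finite normal subgroup of $\hG$ centralizes a non-trivial power of $u$, so it lies in $\langle u\rangle$ and is trivial.

Now apply Theorem~\ref{alt} to the image $G$ of $W^+$, requiring $\varphi$ to be one-to-one on the finite set $\langle\sigma_1,\sigma_2\rangle\cup\langle\sigma_2,\sigma_3\rangle$. Then $A_m$ has the intersection property and is the group of a chiral polytope of type $\{p,q,r\}$. Its facets cover those of $\cQ$, so Lemma~\ref{mixing}(a) gives the required cover.

Conversely, it is known that no chiral $4$-polytope has spherical or euclidean type (see \cite[Sect.~7]{bjs} and \cite[Sect.~6H]{arp}). An entry $2$ also forces regularity. If $r=2$, the polytope consists of two regular facets sharing all their proper faces, and the case $p=2$ is dual. If $q=2$, then (\ref{rel}) and (\ref{int}) make the rotation group $(C_p\times C_r)\rtimes C_2=[p,2,r]^+$. \epf

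For example, the star-polytope $\{\frac52,3,5\}$ has infinitely many chiral covers of type $\{5,3,5\}$ with groups $A_m\times[5,3,3]^+$.

\begin{center}\bf Concluding remarks\end{center}

In ranks $n\geq5$ we have not determined all types of finite chiral polytopes. For symbols such as $\{3,5,3,5,3\}$, the triangle of groups in Section~\ref{ext} is positively curved. Also, when the last entry is preassigned we obtain only an arithmetic progression of degrees $m$, and we do not know whether all large degrees occur.

\end{document}
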